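# An elementary proof of the forward–reverse Brascamp–Lieb theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that centered Gaussians saturate every Euclidean forward–reverse Brascamp–Lieb inequality, and that dual data have the same best constant. We maximize one explicit ratio of determinants, apply one heat-flow computation at the maximizer, and let an exponent tend to infinity. The argument is the same whether or not the inequality has extremizers. It uses only linear algebra, calculus and basic integration theory.

## 1. Introduction

### 1.1. The theorem

Let $I$ and $J$ be disjoint, finite, nonempty sets. Throughout, $i$ ranges over $I$, $j$ over $J$, and $a$ over $I\cup J$. Let $E_a$ be Euclidean spaces of dimensions $n_a$.

A *datum* $(\mathbf c,\mathbf d,\mathbf B)$ consists of numbers $c_i,d_j>0$ and linear maps $B_{ij}:E_i\to E_j$. The *dual datum* $(\mathbf d,\mathbf c,\mathbf B^*)$ is obtained by exchanging the roles of $I$ and $J$ and replacing each $B_{ij}$ by its adjoint. Put $E=\bigoplus_i E_i$ and define $L_a:E\to E_a$ by
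$$
L_ix=x_i,\qquad L_jx=\sum_i c_iB_{ij}x_i .
$$

Let $D=D(\mathbf c,\mathbf d,\mathbf B)$ be the smallest constant, possibly $+\infty$, with the following property. Whenever measurable functions $f_a:E_a\to[0,\infty)$ satisfy
$$
\prod_i f_i(L_ix)^{c_i}\le\prod_j f_j(L_jx)^{d_j}\qquad\text{for all }x\in E, \tag{1}
$$
they also satisfy (with the convention $0\cdot\infty=0$ in products of integrals)
$$
\prod_i\Big(\int f_i\Big)^{c_i}\le e^{D}\prod_j\Big(\int f_j\Big)^{d_j}. \tag{2}
$$

Consider centered Gaussians $f_a(y)=e^{-\pi\langle A_ay,y\rangle}$, with $A_a$ positive definite. Then $\int f_a=(\det A_a)^{-1/2}$, and (1) becomes
$$
\sum_j d_jL_j^*A_jL_j\le\sum_i c_iL_i^*A_iL_i . \tag{3}
$$
Call a tuple $A=(A_a)$ of positive definite operators *admissible* if it satisfies (3). Such tuples exist, since we may take the $A_i$ large. The best constant $D_g$ in (2) for centered Gaussians is therefore given by
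$$
e^{2D_g}=\sup_{A\text{ admissible}}\rho(A),\qquad 
\rho(A)=\frac{\prod_j(\det A_j)^{d_j}}{\prod_i(\det A_i)^{c_i}}. \tag{4}
$$

We prove the main theorem of Courtade and Liu [8, Theorem 1.3].

**Theorem.** *For every datum, $D=D_g$. Moreover, $D(\mathbf c,\mathbf d,\mathbf B)=D(\mathbf d,\mathbf c,\mathbf B^*)$.*

The scaling condition $\sum_i c_in_i=\sum_j d_jn_j$ is assumed in [8], but we do not need it. The theorem contains Lieb's theorem on the Brascamp–Lieb inequality [5, 9] and Barthe's theorem on its reverse form [1].

### 1.2. Earlier proofs

The equality $D=D_g$ is due to Liu, Courtade, Cuff and Verdú [10], and the duality to Courtade and Liu [8]. We know of four proofs that $D=D_g$ for all data.

1. The proof in [10] converts (2) into an entropy inequality by infinite-dimensional convex duality. It then identifies Gaussian optimizers by a doubling argument.
2. Barthe and Wolff [2] prove Gaussian saturation for inverse Brascamp–Lieb inequalities by optimal transport. A limiting argument of Wolff [8, §4.2] then gives $D=D_g$.
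3. The proof in [8] describes Gaussian extremizers through a min–max theorem, and treats data that have them by the Boué–Dupuis formula. For the other data it proves a finiteness criterion and an existence theorem for extremizers, factors through critical subspaces, and inducts on dimension.
4. Bez and Nakamura [4] use heat flow to prove a version of the Barthe–Wolff theorem for regularized inputs, where the Gaussian problem has additional matrix constraints. They obtain $D=D_g$ by applying Wolff's limit and removing the regularization. This is the closest proof to ours.

Zhang [13] gives a heat-flow proof for geometric data. He also shows that a heat flow preserving (1) exists only when Gaussian extremizers do. Watanabe [12] shows that data with $D<\infty$ come arbitrarily close to geometric data after changes of variables. Milman, Nakamura and Tsuji [11] prove a variant of the theorem for centered log-concave functions.

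### 1.3. What is new

The theorem is known, and our contribution is the proof. The main obstacle is that the supremum in (4) need not be attained.

The new step is Lemma 1. We replace the exponents $c_i,d_j$ by $sc_i+2,\ sd_j$ and insert the *growing* weight $e^{\pi|x|^2}$. Whenever $D_g<\infty$, the resulting Gaussian problem has a maximizer in the interior of its domain. Setting the derivative equal to zero gives exactly the identities that heat flow requires. A single estimate, (9) below, gives both the existence of the maximizer and the sharp constant as $s\to\infty$.

As a result, the proof needs no entropy, min–max theorem, optimal transport, stochastic calculus, constrained optimality conditions, finiteness criterion or induction.

Two ingredients are borrowed, and both are proved in full here.

- Lemma 2 is a form of the Gaussian reverse Hölder inequality of Chen, Dafnis and Paouris [7]; see also [2, §4]. We prove it by the standard heat-flow method [3, 6, 7].
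- The passage to large exponents adapts Wolff's argument, which uses the exponents $sc_i+1,\ sd_j$ and no weight.

The general idea of regularizing a problem to create Gaussian extremizers appears in [3, 4]. The factor $\det S$ in Lemma 1 acts as the usual barrier function of semidefinite programming.

Section 2 is the complete proof. The appendix, which Section 2 does not use, gives short proofs of the structure and finiteness theorems of [8].

## 2. Proof of the theorem

### 2.1. Duality and a first reduction

Substitute $v_i=\sqrt{c_i}\,A_i^{1/2}x_i$ in the quadratic forms in (3). This shows that $A$ is admissible if and only if the block operator
$$
\Big(\sqrt{c_id_j}\;A_j^{1/2}B_{ij}A_i^{-1/2}\Big)_{j,i}:\ \bigoplus_iE_i\to\bigoplus_jE_j
$$
has norm at most $1$. Its adjoint is the corresponding operator for the dual datum and the tuple $A^{-1}=(A_a^{-1})$. Hence
$$
A\text{ is admissible}\iff A^{-1}\text{ is admissible for the dual datum.} \tag{5}
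$$
The two tuples give the same ratio in (4), so a datum and its dual have the same $D_g$.

Clearly $D_g\le D$. Both assertions of the theorem will therefore follow once we prove $D\le D_g$ for every datum.

We may assume $D_g<\infty$. Then **each $L_j$ is onto**. Otherwise, adding to $A_j$ a large multiple of the orthogonal projection onto $(L_jE)^\perp$ would preserve (3) and make $\rho(A)$ arbitrarily large.

Fix $s>0$ and set
$$
p_i=sc_i+2,\qquad p_j=-sd_j,\qquad K_s=e^{2sD_g}\prod_i(e\,p_i)^{2n_i}.
$$
Note that $K_s^{1/(2s)}\to e^{D_g}$ as $s\to\infty$.

### 2.2. Choosing the Gaussians

For a tuple $(A_a)$ of symmetric operators, write
$$
S=\sum_a p_aL_a^*A_aL_a-\mathrm{Id},\qquad R=\det S\,\prod_a(\det A_a)^{-p_a}. \tag{6}
$$

**Lemma 1.** *There are positive definite $A_a$ such that $S$ is positive definite, $R\le K_s$, and*
$$
L_aS^{-1}L_a^*=A_a^{-1}\qquad\text{for every }a. \tag{7}
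$$

*Proof.* We maximize $R$ over the closed set $\Omega$ of tuples for which $S\ge0$ and all $A_a\ge0$. Put $M=\bigoplus_ip_iA_i$. By (6),
$$
M=\mathrm{Id}+S+s\sum_jd_jL_j^*A_jL_j . \tag{8}
$$
On $\Omega$ we thus have $M\ge\mathrm{Id}$ and $M\ge S$. In particular the $A_i$ are positive definite, so $R$ is continuous on $\Omega$. It is positive exactly where $S$ and all $A_j$ are positive definite. Such points exist (take the $A_i$ large), and they are interior points of $\Omega$.

At such a point, (8) shows that the operators $\frac{p_i}{sc_i}A_i$ and $A_j$ form an admissible tuple. By (4) and the inequality $\big(1+\frac2{sc_i}\big)^{sc_i}\le e^2$,
$$
\prod_j(\det A_j)^{sd_j}\le e^{2sD_g}\prod_i e^{2n_i}(\det A_i)^{sc_i}.
$$
Since $\det M=\prod_ip_i^{n_i}\det A_i$, it follows that
$$
R\le K_s\,\frac{\det S}{(\det M)^2}\le\frac{K_s}{\det M}\le K_s . \tag{9}
$$

Let $r>0$. On the set $\{R\ge r\}\subset\Omega$, (9) and $M\ge\mathrm{Id}$ give $\|M\|\le\det M\le K_s/r$. This bounds the $A_i$. By (8) it also bounds the $A_j$, because the $L_j$ are onto. Hence $\{R\ge r\}$ is compact.

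So $R$ attains a positive maximum, necessarily at an interior point. There, the derivative of $\log R$ with respect to $A_a$ vanishes in every symmetric direction $H$:
$$
p_a\operatorname{tr}\big[(L_aS^{-1}L_a^*-A_a^{-1})H\big]=0 .
$$
This is (7). ∎

### 2.3. Heat flow

Fix $A_a$ and $S$ as in Lemma 1. For a positive definite operator $V$, let
$$
\gamma_V(y)=\sqrt{\det V}\,e^{-\pi\langle Vy,y\rangle},
$$
the centered Gaussian density with covariance $(2\pi V)^{-1}$. Let $X$ be a random vector in $E$ with density $\gamma_S$. By (7), $L_aX$ has density $\gamma_{A_a}$.

**Lemma 2.** *Let $F_a:E_a\to[0,\infty)$ be measurable, with $\mathbb E F_a(L_aX)<\infty$. Suppose that the $F_i$ are bounded above and the $F_j$ are bounded away from zero. Then*
$$
\prod_a\big(\mathbb E\,F_a(L_aX)\big)^{p_a}\le\mathbb E\prod_aF_a(L_aX)^{p_a}. \tag{10}
$$

*Proof.* First replace $F_a$ by $\min(\max(F_a,1/n),n)$, and then mollify. Both approximations converge almost everywhere and keep the product on the right uniformly bounded. By dominated convergence, we may therefore assume that each $F_a$ is smooth, is bounded above and away from zero, and has bounded derivatives of all orders. This justifies the differentiations below.

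For functions $h$ on $E$, define
$$
P_th(x)=\mathbb E\,h(x+\sqrt t\,X),\qquad 
\Delta h=\tfrac1{4\pi}\operatorname{tr}(S^{-1}\nabla^2h),\qquad 
\Gamma(h)=\tfrac1{4\pi}\langle S^{-1}\nabla h,\nabla h\rangle .
$$
We have the heat equation $\partial_tP_th=\Delta P_th=P_t\Delta h$ and the chain rule $\Delta e^h=e^h(\Delta h+\Gamma(h))$. For $0\le t\le1$, put
$$
u_a=\log P_{1-t}(F_a\circ L_a),\qquad w=\sum_ap_au_a,\qquad\Phi(t)=P_t(e^{w})(0).
$$
Then (10) says that $\Phi(0)\le\Phi(1)$. Since $(\partial_t+\Delta)u_a=-\Gamma(u_a)$,
$$
\Phi'(t)=P_t\big[(\partial_t+\Delta)e^w\big](0)=P_t\Big[e^w\Big(\Gamma(w)-\sum_ap_a\Gamma(u_a)\Big)\Big](0).
$$
It remains to show that $\Gamma(w)\ge\sum_ap_a\Gamma(u_a)$ at each point $(t,x)$.

The function $u_a$ depends on $x$ only through $L_ax$, so $\nabla u_a=L_a^*A_ay_a$ for some $y_a\in E_a$. Write $|y|_a^2=\langle A_ay,y\rangle$. By (7), $4\pi\Gamma(u_a)=|y_a|_a^2$.

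Let $z=(y_i)_{i\in I}\in E$. Using $|S^{-1/2}\nabla w-S^{1/2}z|^2\ge0$ and then $S\le\sum_ap_aL_a^*A_aL_a$, we obtain
$$
\begin{aligned}
4\pi\Gamma(w)&\ge2\langle\nabla w,z\rangle-\langle Sz,z\rangle\\
&\ge\sum_ap_a\big(2\langle A_ay_a,L_az\rangle-|L_az|_a^2\big)\\
&=\sum_ap_a|y_a|_a^2-\sum_ap_a|y_a-L_az|_a^2 .
\end{aligned}
$$
The last sum is at most $0$, because $L_iz=y_i$ and $p_j<0$. Thus $\Gamma(w)\ge\sum_ap_a\Gamma(u_a)$. ∎

### 2.4. Conclusion

Let $(f_a)$ satisfy (1). We prove (2) with $D_g$ in place of $D$.

We may assume that every $\int f_i$ is positive. Then every $\int f_j$ is positive too, by (1) and the surjectivity of $L_j$. So we may also assume that every $\int f_j$ is finite. Decreasing the $f_i$ preserves (1), so by monotone convergence we may assume that each $f_i$ is bounded and has bounded support.

Let $\delta>0$ and apply Lemma 2 to
$$
F_i=f_i/\gamma_{A_i},\qquad F_j=\delta+f_j/\gamma_{A_j}.
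$$
By (6),
$$
\gamma_S(x)\prod_a\gamma_{A_a}(L_ax)^{-p_a}=\sqrt R\;e^{\pi|x|^2}.
$$
Hence (10), followed by (1) and $R\le K_s$, gives
$$
\begin{aligned}
\frac{\prod_i\big(\int f_i\big)^{sc_i+2}}{\prod_j\big(\delta+\int f_j\big)^{sd_j}}
&\le\sqrt R\int_E\frac{\prod_if_i(x_i)^{sc_i+2}}{\prod_j(f_j+\delta\gamma_{A_j})(L_jx)^{sd_j}}\;e^{\pi|x|^2}\,dx\\
&\le\sqrt{K_s}\int_E\prod_if_i(x_i)^2\;e^{\pi|x|^2}\,dx .
\end{aligned}
$$
The last integral is finite and does not depend on $s$. Take $s$-th roots, let $s\to\infty$, and then let $\delta\to0$. This gives
$$
\prod_i\Big(\int f_i\Big)^{c_i}\le e^{D_g}\prod_j\Big(\int f_j\Big)^{d_j}.
$$
Thus $D\le D_g$, and the theorem is proved. ∎

## Appendix. Structure and finiteness

Two further theorems of [8] concern only the matrix problem (4). The proof in [8] depends on them, while ours does not. We include them for completeness. The cone argument below follows [8, §2.3], and the choice of bases follows [3, §5] and [8, §3.4].

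**Proposition A** ([8, Theorem 1.14]). *An admissible tuple $A$ maximizes $\rho$ if and only if the scaling condition holds and there is an operator $\Pi\ge0$ on $E$ with $L_a\Pi L_a^*=A_a^{-1}$ for every $a$.*

Substituting $A_j=(L_j\Pi L_j^*)^{-1}$ in (3) gives the form stated in [8].

*Proof.* The scaling condition says that $\rho(tA)=\rho(A)$ for all $t>0$. If it fails, then $\rho$ is unbounded, so assume it holds.

On tuples of symmetric operators, use the nondegenerate pairing
$$
[Y,H]=\sum_ic_i\operatorname{tr}(Y_iH_i)-\sum_jd_j\operatorname{tr}(Y_jH_j).
$$
The convex cone $\mathcal C=\{(L_a\Pi L_a^*)_a:\Pi\ge0\}$ is closed, because $\operatorname{tr}\Pi=\sum_i\operatorname{tr}(L_i\Pi L_i^*)$. Its dual cone $\mathcal C^*$ consists of all symmetric tuples satisfying (3).

Suppose $A$ is a maximizer and $H\in\mathcal C^*$. Then $A+tH$ is admissible for small $t>0$, and differentiating $\log\rho$ gives $[A^{-1},H]\ge0$. Thus $A^{-1}\in\mathcal C^{**}=\mathcal C$.

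Conversely, suppose $A^{-1}\in\mathcal C$, and let $A'$ be admissible. Admissible tuples for the dual datum form a convex cone. So by (5), $H(t)=((A')^{-1}+tA^{-1})^{-1}$ is admissible for all $t\ge0$. Therefore
$$
\tfrac{d}{dt}\log\rho(H(t))=[A^{-1},H(t)]\ge0 .
$$
It follows that $\rho(A')\le\rho(H(t))=\rho(tH(t))$, which tends to $\rho(A)$ as $t\to\infty$. ∎

For a *product subspace* $T=\bigoplus_iT_i$, with $T_i\subseteq E_i$, put
$$
\theta(T)=\sum_jd_j\dim L_jT-\sum_ic_i\dim L_iT .
$$

**Proposition B** ([8, Theorem 1.27]). *We have $D_g<\infty$ if and only if the scaling condition holds and $\theta(T)\ge0$ for every product subspace $T$. If, in addition, $\theta(T)>0$ for every product subspace other than $0$ and $E$, then $\rho$ has a maximizer.*

*Proof.* Suppose $D_g<\infty$. We have already seen that the scaling condition holds. Given $T$, let $Q_a$ be the orthogonal projection of $E_a$ onto $(L_aT)^\perp$. The operator $\sum_ic_iL_i^*Q_iL_i$ has kernel exactly $T$, and $\sum_jd_jL_j^*Q_jL_j$ vanishes on $T$. So for some fixed $\kappa>0$, the tuple
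$$
A_i=Q_i+\varepsilon\,\mathrm{Id},\qquad A_j=\kappa(Q_j+\varepsilon\,\mathrm{Id})
$$
is admissible for every $\varepsilon>0$. As $\varepsilon\to0$, $\rho(A)$ is comparable to $\varepsilon^{\theta(T)}$. Hence $\theta(T)\ge0$.

Conversely, assume both conditions. Taking $T=E$ shows that $\theta(E)=0$ and that the $L_j$ are onto. Take a sequence of admissible tuples along which $\rho$ tends to its supremum.

Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $\bigoplus_ic_iA_i$. By scaling, assume $\lambda_1=1$. Choose corresponding orthonormal eigenvectors $v_1,\dots,v_N$, each lying in some $E_i$. Along a subsequence, each $v_n$ stays in one $E_i$ and converges to some $\bar v_n$. The spaces $W_n=\operatorname{span}(\bar v_1,\dots,\bar v_n)$, with $W_0=0$, are product subspaces. Put
$$
Z_a=\{n:\dim L_aW_n>\dim L_aW_{n-1}\}.
$$

Then $\det(c_iA_i)=\prod_{n\in Z_i}\lambda_n$. Also, $(L_j\bar v_n)_{n\in Z_j}$ is a basis of $E_j$, so the determinant of $(L_jv_n)_{n\in Z_j}$ eventually stays away from zero. By (3), $d_j\langle A_jL_jv_n,L_jv_n\rangle\le\lambda_n$. Hadamard's inequality now gives $\det A_j\le C\prod_{n\in Z_j}\lambda_n$. With constants $C,C'$ that are uniform along the tail of the subsequence, we conclude that
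$$
\rho(A)\le C'\prod_{n=1}^N\lambda_n^{\theta(W_n)-\theta(W_{n-1})}
=C'\prod_{n=1}^{N-1}\Big(\frac{\lambda_n}{\lambda_{n+1}}\Big)^{\theta(W_n)}\le C'.
$$
Thus $D_g<\infty$.

Finally, suppose $\theta(W_n)>0$ for $0<n<N$. Since $\rho(A)$ has a positive limit, the same bound shows that $\lambda_N$ stays bounded. By (3), all the $A_a$ then stay bounded. Any limit point satisfies (3), $\bigoplus_ic_iA_i\ge\mathrm{Id}$ and $\rho=e^{2D_g}>0$. It is therefore an admissible maximizer. ∎
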